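\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\gL}{\mathfrak g_L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Centralisers of symmetric operators\\ as holonomy groups of quadratic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a symmetric operator on a pseudo-Euclidean space $(V,g)$. Bolsinov and Tsonev proved that the connected centraliser of $L$ in $\OO(g)$ occurs as the holonomy group of a pseudo-Riemannian metric. We give a short proof that treats all $g$ and $L$ at once. The required manifold is the graph of the map $x\mapsto (x_ix_j)_{i<j}$ in a flat space, where the $x_i$ are the components of $x$ in the cyclic decomposition of $V$ under $L$.
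\end{abstract}

\section{Introduction and main theorem}

Since the work of \'E.~Cartan \cite{Cartan}, the holonomy group has been the basic tool for describing the parallel tensor fields of a metric.

\begin{definition}
Let $M$ be a connected pseudo-Riemannian manifold with Levi-Civita connection $\nabla$, and let $x\in M$. The parallel transports around all loops based at $x$ form a subgroup $\Hol(\nabla)\subset\GL(T_xM)$, called the holonomy group of $M$ at $x$.
\end{definition}

\noindent{\bf Problem.} Let $g$ be a non-degenerate symmetric bilinear form on a finite-dimensional real vector space $V$. Which subgroups of $\OO(g)$ are holonomy groups?

\medskip

For connected groups, the answer is known in the irreducible case, where it goes back to M.~Berger \cite{Berger}, and in the Lorentzian case, where it is due to T.~Leistner \cite{Leistner} and A.~Galaev \cite{Galaev}. For other signatures see the survey \cite{GL}. A.~Bolsinov and D.~Tsonev \cite{BT} found the following family of examples in arbitrary signature.

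\begin{theorem}[Bolsinov--Tsonev]\label{main}
Let $L:V\to V$ be $g$-symmetric, that is, $g(Lu,v)=g(u,Lv)$, and let $G_L^0$ be the identity component of the group
$$
G_L=\{X\in\OO(g)\mid XL=LX\}.
$$
Then there is a pseudo-Riemannian manifold whose tangent space at some point is $(V,g)$ and whose holonomy group at this point is $G_L^0$.
\end{theorem}

The proof in \cite{BT}, reviewed in \cite{Bolsinov}, separates the eigenvalues of $L$, brings the pair $(g,L)$ to canonical form and describes the Lie algebra of $G_L$ by block matrices. It then constructs a formal curvature tensor, computes its image, and solves a linear system to obtain a metric with this curvature for which $L$ is parallel. Non-real eigenvalues need a further argument. A second approach is due to C.~Boubel \cite{Boubel}. He develops a differential calculus over $\R[t]/(t^n)$, parametrises all germs of metrics with a parallel self-adjoint nilpotent operator, and finds their generic holonomy. This gives much more information than the existence of one metric, at correspondingly greater length.

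The purpose of this note is to give a simpler proof of Theorem~\ref{main}. We obtain the manifold as a submanifold of a flat space, namely the graph of the quadratic map \eqref{F}. Then $L$ is parallel for the same reason that a complex submanifold of $\mathbb C^n$ is K\"ahler, and the Gauss equation gives the curvature \eqref{R} in a form from which its image can be read off. The only normal form needed is the rational canonical form of $L$ alone. Eigenvalues never appear, there are no cases, and neither the Bianchi identity nor a system of equations for the metric has to be checked.

Section~\ref{facts} lists the textbook geometry that we use. Section~\ref{ideas} explains where the construction comes from and may be skipped. The proof occupies Sections~\ref{one} (coordinates), \ref{two} (the graph) and~\ref{three} (its curvature). The Appendix compares our curvature tensor with that of \cite{BT}.

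\section{Some standard facts: holonomy algebra and Gauss equation}\label{facts}

We write $R(u\wedge v)=\nabla_u\nabla_v-\nabla_v\nabla_u-\nabla_{[u,v]}$ for the curvature.

\medskip
\noindent{\bf (A)} {\it If $M$ is simply connected, then $\Hol(\nabla)$ is a connected Lie subgroup of $\GL(T_xM)$. Its Lie algebra $\hol(\nabla)$ contains $R(u\wedge v)$ for all $u,v\in T_xM$.}
\medskip

See \cite[Ch.~II, Theorems 4.2 and 8.1]{KN}. The second assertion is the easy part of the Ambrose--Singer theorem.

Now let $M$ be a submanifold of a pseudo-Euclidean space $(E,\langle\cdot,\cdot\rangle)$ on which the induced metric is non-degenerate. Let $D$ be the ordinary derivative in $E$ and $\pi$ the orthogonal projection onto $TM$. For tangent vector fields $\xi,\eta$, the normal component $B(\xi,\eta)$ of $D_\xi\eta$ is the second fundamental form.

\medskip
\noindent{\bf (B)} {\it The Levi-Civita connection of $M$ is $\nabla_\xi\eta=\pi D_\xi\eta$, and its curvature satisfies the Gauss equation}
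$$
\langle R(u\wedge v)z,w\rangle=\langle B(u,w),B(v,z)\rangle-\langle B(u,z),B(v,w)\rangle .
$$

See \cite[Ch.~4]{ONeill}, where $R$ has the opposite sign.

\section{Quadratic graphs and calculus over algebras}\label{ideas}

Suppose first that $L=0$, so that we want the holonomy algebra to be all of $\so(g)$. Take any linear coordinates $x_i$ on $V$. The graph of $x\mapsto(x_ix_j)_{i<j}$, with the Euclidean form on the target, contains a saddle over each coordinate plane. Its curvature at the origin sends $\partial_i\wedge\partial_j$ to the $2$-form $dx_i\wedge dx_j$, so every skew-symmetric form occurs. Producing curvature tensors from graphs is a well-known device; see, for example, \cite{DFGG}.

For general $L$ we keep the same formula, but let the coordinates take values in algebras on which $L$ acts by multiplication. The graph is then ``holomorphic'' with respect to $L$. Manifolds over algebras and their submanifolds are a classical subject (see, for example, \cite{Shurygin}). In the present problem, viewing $V$ as a module and exploiting the analogy with complex geometry is the idea of Boubel \cite{Boubel}. He also obtains real forms from algebra-valued ones by taking the top coefficient, as we do. Using one summand for each pair of blocks of $L$ is an idea of \cite{BT}. What we add is the realisation by a graph and the resulting uniform argument.

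\section{Step one: Coordinates with values in algebras}\label{one}

Regard $V$ as an $\R[t]$-module on which $t$ acts as $L$. By the rational canonical form theorem \cite[Ch.~XIV, \S2]{Lang}, valid for every linear operator, we may identify this module with
$$
V=A_1\oplus\dots\oplus A_k,\qquad A_i=\R[t]/(p_i),\qquad p_1\mid p_2\mid\dots\mid p_k,
$$
where $p_i$ is a polynomial of degree $n_i\ge1$. The summands need not be $g$-orthogonal. We write $x=\sum x_ie_i$, where $x_i\in A_i$ and $e_i$ is the unit of the $i$-th summand.

For $i<j$, reduction modulo $p_i$ is a homomorphism of $\R[t]$-algebras $A_j\to A_i$. {\it A product of elements of $A_i$ and $A_j$, $i<j$, is always taken in $A_i$.}

Each $a\in A_i$ is represented by a unique polynomial of degree less than $n_i$. Let $\eps_i(a)\in\R$ be its coefficient of $t^{n_i-1}$. The following property is classical.

\begin{lemma}\label{frob}
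The symmetric form $(a,b)\mapsto\eps_i(ab)$ on $A_i$ is non-degenerate. Hence every linear functional on $A_i$ has the form $a\mapsto\eps_i(ca)$ with $c\in A_i$.
\end{lemma}

\begin{proof}
If $a\neq0$ has degree $m<n_i$, then $\eps_i(t^{n_i-1-m}a)$ is the leading coefficient of $a$, which is not zero.
\end{proof}

\section{Step two: The graph and its parallel operator}\label{two}

Let $W$ be the $\R[t]$-module of all families $a=(a_{ij})_{1\le i<j\le k}$ with $a_{ij}\in A_i$, and put
$$
h(a,b)=\sum_{i<j}\eps_i(a_{ij}b_{ij}).
$$
This form is non-degenerate by Lemma~\ref{frob}, and $h(ta,b)=h(a,tb)$. Thus $E=V\oplus W$ with the form $g\oplus h$ is a pseudo-Euclidean space, and multiplication by $t$ is a symmetric operator $\widehat L$ on $E$ that extends $L$.

Define
\begin{equation}\label{F}
F:V\to W,\qquad F(x)=(x_ix_j)_{i<j}.
\end{equation}
The tangent space to the graph of $F$ at $(x,F(x))$ consists of the vectors
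\begin{equation}\label{tangent}
\bigl(u,\ (x_iu_j+u_ix_j)_{i<j}\bigr),\qquad u\in V.
\end{equation}
At the origin this space is $(V,g)$. So the induced metric is non-degenerate on the graph over a sufficiently small open ball around $0\in V$ (for any norm). Let $M\subset E$ be this part of the graph. It is simply connected. From now on, holonomy and curvature are those of $M$ at the origin.

\begin{proposition}\label{upper}
$\Hol(\nabla)\subset G_L$.
\end{proposition}

\begin{proof}
The expression \eqref{tangent} is $\R[t]$-linear in $u$, so $\widehat L$ preserves every tangent space of $M$. Being symmetric, it also preserves the normal spaces, and therefore commutes with $\pi$. Since $\widehat L$ is constant on $E$, (B) gives
$$
\nabla_\xi(\widehat L\eta)=\pi\widehat L D_\xi\eta=\widehat L\pi D_\xi\eta=\widehat L\,\nabla_\xi\eta
$$
for all tangent vector fields $\xi,\eta$. Thus parallel transport preserves $\widehat L|_{TM}$ as well as the metric. At the origin these two tensors are $L$ and $g$.
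\end{proof}

\section{Step three: Curvature at the origin}\label{three}

\begin{lemma}\label{curv}
For all $u,v,z,w\in V$,
\begin{equation}\label{R}
g\bigl(R(u\wedge v)z,w\bigr)=\sum_{i<j}\eps_i\bigl((u_iv_j-v_iu_j)(z_iw_j-w_iz_j)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The normal space at the origin is $(W,h)$, so the second fundamental form there is the Hessian of $F$:
$$
B(u,v)=(u_iv_j+v_iu_j)_{i<j}.
$$
Substitute this into the Gauss equation and use the following identity in the commutative ring $A_i$:
\begin{multline*}
(u_iw_j+w_iu_j)(v_iz_j+z_iv_j)-(u_iz_j+z_iu_j)(v_iw_j+w_iv_j)\\
=(u_iv_j-v_iu_j)(z_iw_j-w_iz_j).
\end{multline*}
Indeed, the terms $u_iv_iz_jw_j$ and $z_iw_iu_jv_j$ cancel on the left, and the other four are those on the right.
\end{proof}

Let $\gL=\{X\in\so(g)\mid XL=LX\}$ be the Lie algebra of $G_L$.

\begin{proposition}\label{lower}
Every $X\in\gL$ can be written as $X=\sum_{i<j}R\bigl((c_{ij}e_i)\wedge e_j\bigr)$ with $c_{ij}\in A_i$.
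\end{proposition}

\begin{proof}
The form $\omega(z,w)=g(Xz,w)$ is skew-symmetric. Since $L$ is $g$-symmetric and commutes with $X$, we have $\omega(Lz,w)=\omega(z,Lw)$. Hence polynomial factors can be moved from one argument of $\omega$ to the other. In particular, for $a,b\in\R[t]$,
$$
\omega(ae_i,be_i)=\omega(be_i,ae_i)=-\omega(ae_i,be_i),
$$
so $\omega$ vanishes on each summand $A_i$. Expanding $z$ and $w$, we get
$$
\omega(z,w)=\sum_{i<j}\bigl(\omega(z_ie_i,w_je_j)-\omega(w_ie_i,z_je_j)\bigr)
=\sum_{i<j}\omega\bigl((z_iw_j-w_iz_j)e_i,\,e_j\bigr).
$$
By Lemma~\ref{frob}, there are $c_{ij}\in A_i$ such that $\omega(ae_i,e_j)=\eps_i(c_{ij}a)$ for all $a\in A_i$. Therefore
$$
g(Xz,w)=\sum_{i<j}\eps_i\bigl(c_{ij}(z_iw_j-w_iz_j)\bigr).
$$
The $(i,j)$ term of this sum is exactly the right-hand side of \eqref{R} for $u=c_{ij}e_i$ and $v=e_j$. Since $g$ is non-degenerate, the claim follows.
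\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{upper} gives $\hol(\nabla)\subset\gL$. Proposition~\ref{lower} and (A) give $\gL\subset\hol(\nabla)$. By (A) again, $\Hol(\nabla)$ is the connected Lie subgroup of $\GL(V)$ with Lie algebra $\gL$, which is $G_L^0$.
\end{proof}

In the coordinates $x$, the metric that we have constructed is
$$
g+\sum_{i<j}\eps_i\bigl((x_i\,dx_j+x_j\,dx_i)^2\bigr).
$$
The added term does not involve $g$. The same term works for every non-degenerate symmetric form with respect to which $L$ is symmetric.

\medskip
\noindent{\bf Example.} Let $p_1=t$ and $p_2=t^2$. Write $x_1=\alpha$ and $x_2=\beta+\gamma t$, and take $g=d\alpha^2+2\,d\beta\,d\gamma$. Then $F=\alpha\beta$, and we obtain the Lorentzian metric
$$
d\alpha^2+2\,d\beta\,d\gamma+(\alpha\,d\beta+\beta\,d\alpha)^2 .
$$
Its holonomy group is the one-parameter group of null rotations that fix $\partial_\gamma$.

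\section{Appendix: Comparison with the curvature tensor of Bolsinov and Tsonev}

This remark is not used in the proof. The central case in \cite{BT} is that of a nilpotent $L$ in a canonical basis for the pair $(g,L)$, with all signs positive. In our notation this means $p_i=t^{n_i}$ and $g(u,v)=\sum_i\eps_i(u_iv_i)$. Identify $u\wedge v$ with the operator $z\mapsto g(v,z)u-g(u,z)v$. The formal curvature tensor of \cite{BT} vanishes on $u\wedge v$ if $u$ and $v$ lie in the same summand. For $u\in A_i$ and $v\in A_j$ with $i<j$, it is
$$
R_{\mathrm{formal}}(u\wedge v)=\sum_{s=0}^{n_j-1}L^{n_j-1-s}\,(u\wedge v)\,L^s .
$$
This operator sends $z\in A_j$ to
$$
\sum_{s=0}^{n_j-1}\eps_j(t^svz)\,t^{n_j-1-s}u=uvz\in A_i,
$$
whereas \eqref{R} gives $R(u\wedge v)z=-uvz$. Both operators are skew-symmetric, map $A_i$ into $A_j$, and vanish on the remaining summands. Hence $R=-R_{\mathrm{formal}}$. So in this case the tensor that Bolsinov and Tsonev derived from the theory of integrable systems is, up to sign, the curvature of the graph of \eqref{F}.

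\end{document}
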